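\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
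\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\vs}{\varsigma}

\begin{document}

\title[Non-uniqueness of invariant measures for the 1D compressible NSE]{Non-uniqueness of invariant measures for the stochastic one-dimensional compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R60, 37L40, 35Q35, 37H15, 60H15}
\keywords{Compressible fluid, stochastic forcing, invariant measure, symmetry breaking, Lyapunov exponent}

\begin{abstract}
Coti Zelati, Glatt-Holtz and Trivisa constructed an invariant measure for the isothermal compressible Navier--Stokes equations on an interval with a white-in-time force, and conjectured that it is unique. We show that the conjecture is false at every Mach number: there are forces, of any prescribed finite regularity in space, for which the system has at least two ergodic invariant measures. The second measure arises by spontaneous breaking of a mirror symmetry. The proof establishes a noise-induced exponential instability of symmetric flows, which holds for every smooth symmetry-breaking perturbation, however high its frequency.
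\end{abstract}

\maketitle

\section{Introduction}

This article is about the uniqueness of statistical equilibria of a randomly forced, viscous, isothermal gas in the interval $(0,1)$. Its density $\rho$ and velocity $u$ obey
\begin{align}
&\rho_t+(\rho u)_x=0,\label{eq:mass}\\
&\dd(\rho u)+(\rho u^2+A^2\rho)_x\,\dd t=u_{xx}\,\dd t+\rho\sum_{k\ge1}\sigma_k\,\dd W^k,\label{eq:mom}
\end{align}
together with
\begin{equation}\label{eq:bc}
u(t,0)=u(t,1)=0,\qquad \int_0^1\rho\,\dd x=1 .
\end{equation}
The constant $A>0$ is the inverse Mach number, the $W^k$ are independent Brownian motions, and
\begin{equation}\label{eq:noise}
\sigma_k\in H^2\cap H^1_0,\qquad \sum_k\|\sigma_k\|_{H^2}^2<\infty .
\end{equation}
Coti Zelati, Glatt-Holtz and Trivisa \cite{CGT} showed that the strong solutions of this problem define a Markov semigroup $\mathcal P_t$ on
\[
\XX=\Big\{(\rho,u)\in H^1\times H^1_0:\ \rho>0,\ \int_0^1\rho\,\dd x=1\Big\},
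\]
endowed with the $L^2\times L^2$ metric, and that $\mathcal P_t$ has an invariant probability measure. Because the unforced gas always comes to rest, they conjectured that this measure is unique. Our main result disproves the conjecture.

\begin{theorem}\label{thm:main}
Let $A>0$ and let $s\ge4$ be an even integer. There is a noise satisfying \eqref{eq:noise} and $\sum_k\|\sigma_k\|_{H^{s-1}}^2<\infty$ for which $\mathcal P_t$ has at least two ergodic invariant probability measures. For the same noise, there are a smooth initial state and a smooth perturbation of it for which the solution $(\delta\rho,\delta u)$ of the linearized equations satisfies
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac1t\,\E\log\|(\delta\rho,\delta u)(t)\|_{L^2}\ge\frac{A^2}{4}.
\end{equation}
\end{theorem}

We obtain Theorem \ref{thm:main} by rescaling a more precise statement for small $A$. If $\sigma_k(1-x)=-\sigma_k(x)$ for all $k$, then the closed set of mirror symmetric states
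\[
\Sym=\{(\rho,u)\in\XX:\ \rho(1-x)=\rho(x),\ u(1-x)=-u(x)\}
\]
is preserved by the dynamics and carries an invariant measure. The point is that $\Sym$ can be repelling.

\begin{theorem}\label{thm:sym}
For every even $s\ge4$ there are $A_0>0$ and functions $\vs_k\in H^1_0$, with $\vs_k(1-x)=-\vs_k(x)$ and $\sum_k\|\vs_k\|^2_{H^{s-1}}<\infty$, such that the following holds for $0<A\le A_0$ and $\sigma_k=A\vs_k$.
\begin{enumerate}
\item[(i)] If the initial state is smooth and not in $\Sym$, then every weak limit point $\mu$, as $t\to\infty$, of the time-averaged laws of the solution satisfies $\mu(\Sym)<1$.
\item[(ii)] If the initial state is smooth and in $\Sym$, then \eqref{eq:growth} holds for every smooth nonzero initial perturbation with $\delta\rho(1-x)=-\delta\rho(x)$ and $\delta u(1-x)=\delta u(x)$.
\end{enumerate}
\end{theorem}

The ergodic theory of compressible fluids has largely been a theory of existence. Besides \cite{CGT}, we mention the stationary solutions in three dimensions of \cite{BFHM}, the low Mach number analysis of \cite{CCY}, and the invariant measures for capillary fluids of \cite{DPS}, where uniqueness is again left open. We know of no earlier example of several invariant measures for \eqref{eq:mass}--\eqref{eq:bc}, nor of a proof that noise can make its linearization unstable.

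For incompressible planar flows, uniqueness holds under very weak assumptions on the forcing \cite{HM}, and Hairer and Mattingly conjectured that it can fail when the forcing leaves a subspace invariant. The principle behind this expectation is that an invariant set with a positive transverse Lyapunov exponent forces a second invariant measure. It was carried out for the Lorenz system by Coti Zelati and Hairer \cite{CZH}, and for further finite-dimensional fluid models in \cite{BBPS,HS}. General frameworks are given in \cite{Ben} and, in infinite dimensions, in \cite{FS}. We follow this principle. For a PDE it requires both a source of instability and a reason why the perturbation cannot escape to high frequencies, where it would be damped. The idea that noise prevents such an escape, by returning energy to low frequencies, is due to Hairer and Rosati \cite{HR}; see also \cite{HPRY}. Our proof has three ingredients.

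\medskip
\noindent$\bullet$ \emph{An instability caused by the memory of the density.}
Our force has a few modes at each of $L\gg1$ dyadic scales around $x=1/2$, with small amplitude $\kappa=(\Gamma/L)^{1/4}$. It imprints a fine pattern $P$ on the density. If the gas near the midpoint is displaced by $\theta$, the pattern is out of register with the force, and a random net force results. Let $R$ be the perturbation of the pattern. On the time scale $\tau=A^2t$ one has, heuristically,
\[
\dd P=-P\,\dd\tau-\dd M,\qquad \dd R=-R\,\dd\tau-\theta\,\dd M,\qquad \dd\theta=-\theta\,\dd\tau+\|R-\theta P\|\,\dd W,
\]
where $M$ is a martingale whose variance $\Gamma$ is spread over many directions. The part of $R$ orthogonal to $P$ decays slowly and records the past fluctuations of $\theta$. In turn it drives $\theta$. For large $\Gamma$ this loop amplifies every initial condition (Section \ref{sec:inst}).

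\medskip
\noindent$\bullet$
\emph{A norm in which every perturbation is seen by the noise.}
We measure perturbations in a negative Sobolev norm dual to the reproducing kernel space of the force. In so weak a norm the solution is, by a borderline margin, too rough to serve as a coefficient. A variable going back to Kazhikhov and Shelukhin \cite{KS} removes the offending terms (Sections \ref{sec:setup} and \ref{sub:eqs}).

\medskip
\noindent$\bullet$
\emph{Control of the viscous modes.}
The part of the perturbation that is damped by viscosity may decay arbitrarily fast. We show that, as it decays, it excites the slow variables through the noise. Consequently it is negligible on average (Section \ref{sub:visc}).

\begin{remark}
The noise in Theorem \ref{thm:sym} tends to zero with $A$, and without it the rest state attracts all solutions. Thus the instability is not inherited from an unstable deterministic flow.
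\end{remark}

\subsection*{Extensions and further developments}
Our noise has infinitely many modes and an exact symmetry, and both features are used. We do not address finitely many modes, forces without symmetry, or the exact number of ergodic measures. The linear pressure law enters through the form of \eqref{eq:q} below.

\subsection*{Outline of the article}
In Section \ref{sec:setup} we construct the noise and pass to Lagrangian variables. Section \ref{sec:moments} contains the moment bounds. In Section \ref{sec:diff} we study the difference between a solution and its mirror image, together with the linearized equations. Section \ref{sec:inst} proves that both grow near $\Sym$, and the theorems are deduced in Section \ref{sec:inv}.

\subsection*{Notation and conventions}
Functions on $(0,1)$ are extended to $\TT=\mathbb R/2\mathbb Z$, and the words \emph{even} and \emph{odd} refer to this extension. Densities are even; velocities, displacements and noise coefficients are odd. A state is \emph{smooth} if its extension is $C^\infty$. We call $f$ \emph{symmetric} or \emph{antisymmetric} if $f(1-y)=\pm f(y)$. Integrals without limits are over $(0,1)$, and $\|f\|_j$ is the $H^j(\TT)$ norm, normalized so that $\|f\|_0^2=\int f^2$. For a sequence $f_\bullet=(f_k)$ in a normed space $E$ we write
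\[
|f_\bullet|_E=\Big(\sum_k\|f_k\|_E^2\Big)^{1/2},\qquad [f_\bullet]_E=\sup_{\sum c_k^2\le1}\Big\|\sum_kc_kf_k\Big\|_E ,
\]
and we drop $E$ for scalar sequences. For an It\^o process $F$, $\LL F$ is its drift and $\QQ F$ is the rate of its quadratic variation. The even integer $s\ge4$ is fixed. Constants $c,C$ depend only on $s$, unless indicated otherwise.

\section{The noise and the Lagrangian formulation}\label{sec:setup}

\subsection{Weighted spaces}
For $d\in(0,1]$ set
\[
\phi(y)=\sin\pi y,\qquad \ell(y)=(d^2+\cos^2\pi y)^{1/2},\qquad Z=\ell\,\partial_y,\qquad L=\int\frac{\dd y}{\ell}.
\]
On $[0,1]$ the weight $\ell$ is comparable to $d+|y-\frac12|$, so $L$ is comparable to $\log(2/d)$. Moreover $|Z^i\ell'|\le C_i$. For integers $j\ge0$ and $|a|\le2$, define the spaces $H^j_a$ and, if $j\ge1$, $\MM^j$ by
\[
\|f\|_{j,a}^2=\sum_{i\le j}\int|\ell^{-a}Z^if|^2\,\frac{\dd y}{\ell},\qquad \|f\|_{\MM^j}=\|f\|_0+\|f_y\|_{j-1,-3/4}.
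\]
Thus $H^0_{-1/2}=L^2$, and $H^j_a\subset H^j_{a'}$ for $a'<a$. In the coordinate $\int\dd y/\ell$, the space $H^j_a$ is $\ell^a$ times the ordinary Sobolev space of an interval of length $L$. Hence, for $j\ge1$ and uniformly in $d$,
\[
\|\ell^{-a}f\|_{L^\infty}\le C\|f\|_{1,a},\quad \|fg\|_{j,a+a'}\le C\|f\|_{j,a}\|g\|_{j,a'},\quad \|f_y\|_{j-1,a-1}\le C\|f\|_{j,a}.
\]
Hardy's inequality at the midpoint gives $\|f-f(\frac12)\|_{j,1/4}\le C\|f\|_{\MM^j}$. Therefore $\MM^j$ is an algebra, contained in $L^\infty\cap H^j_{-1/2}$, whose elements multiply every $H^j_a$. Hardy's inequality at the walls gives
\begin{equation}\label{eq:div}
\|f/\phi\|_{j,a}\le C\|f\|_{j+1,a},\qquad \|f/\phi\|_{\MM^j}\le C\|f\|_{\MM^{j+1}},\qquad\text{if } f(0)=f(1)=0 .
\end{equation}

\begin{lemma}\label{lem:tools}
Let $j\ge1$. The following bounds hold with constants that may depend on $j,a,a'$, but not on $d$.
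\begin{enumerate}
\item[(a)] $|Z^if_\bullet(y)|\le C\ell(y)^a[f_\bullet]_{j,a}$ for $i<j$, and $|f_\bullet|_{j-1,a'}\le C[f_\bullet]_{j,a}$ for $a'<a$.
\item[(b)] $\|\sum_kf_kh_k\|_{j,a+a'}\le C[f_\bullet]_{j,a}|h_\bullet|_{j,a'}$. Either norm on the right may be replaced by that of $\MM^j$, the corresponding weight exponent being replaced by $0$.
\item[(c)] Let $X$ be an increasing diffeomorphism of $[0,1]$ with $|X(\frac12)-\frac12|\le Md$ and $\|X_y\|_{\MM^j}+\|1/X_y\|_{L^\infty}\le M$. Then composition with $X$ or with $X^{-1}$ has norm at most $CM^C$ on $H^i_a$ and $\MM^i$, for $i\le j+1$. Also $\|(\phi(X)/\phi)^{\pm1}\|_{\MM^j}\le CM^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded linear functional $\Lambda$ satisfies $|\Lambda(f_\bullet)|\le\|\Lambda\|\,[f_\bullet]$. Taking $\Lambda f=Z^if(y)$, and then integrating in $y$, we obtain (a).

For (b), remove the weights, pass to the coordinate $z=\int\dd y/\ell$, and use the Leibniz rule. Terms with fewer than $j$ derivatives on $f_k$ are handled by (a) and the Cauchy--Schwarz inequality. The remaining term is the restriction to the diagonal of $H(z,z')=\sum_k\partial^jf_k(z)h_k(z')$. Its $L^2$ norm is at most
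\[
\big\|\sup_{z'}|H|\big\|_{L^2_z}\le C\|H\|_{L^2_zH^1_{z'}}\le C[f_\bullet]_{H^j}|h_\bullet|_{H^1}.
\]
For $\MM^j$, split off the value at the midpoint.

In (c), the ratio $\ell(X)/\ell$ and its inverse are at most $CM^2$. We have $Z(f\circ X)=g\,(Zf)\circ X$, where $g=\ell X_y/\ell(X)$ satisfies $Z\log g=\ell'+Z\log X_y-g\,\ell'(X)$. By induction, $Z^ig$ is bounded by $CM^C$ in $L^\infty$ for $i<j$, and in $L^\infty+L^2(\dd y/\ell)$ for $i=j$. The chain rule gives the bound for $X$. By induction on $j$, the inverse satisfies the same hypotheses with $CM^C$ in place of $M$. The last claim follows from \eqref{eq:div} and the bound $\phi(X)\ge c\phi/M$.
\end{proof}

Perturbations will be measured in the dual norms
\[
\|f\|_\ev=\sup\Big\{\int f\chi:\ \chi\text{ even},\ \|\chi\|_{s+1,-1/2}\le1\Big\},\qquad
\|h\|_\od=\sup\Big\{\int hf:\ f\text{ odd},\ \|f\|_{s,-3/2}\le1\Big\},
\]
with test functions in $H^{s+1}(\TT)$ and $H^s(\TT)$ respectively. These are Hilbert norms, and $\|f\|_\ev\le\|f\|_0$. For fixed $d$ they are equivalent to $\|f\|_{-s-1}$ on even functions and to $\|h\|_{-s}$ on odd functions. As a substitute for the value at the midpoint of an odd function $h$, we use
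\[
\theta(h)=\int h\psi_0=\int h_y\chi_0,\qquad\text{where}\quad \chi_0=\frac{\cos\pi y}{2\ell},\quad \psi_0=-\chi_0'=\frac{\pi d^2\phi}{2\ell^3}.
\]
Note that $\int\psi_0=(1+d^2)^{-1/2}$, $\|\chi_0\|_{j,-1/2}\le C_j$ and $\|\psi_0\|_{s,-3/2}\le Cd^{1/2}$.

\begin{lemma}\label{lem:hardy}
For odd $h$ we have $|\theta(h)|\le C\|h_y\|_\ev\le C\|h\|_\od$. If $\theta(h)=0$, then also $\|h\|_\od\le C\|h_y\|_\ev$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. Let $f$ be odd with $\|f\|_{s,-3/2}\le1$. Then $|\int f|\le\|\ell f\|_0\|1/\ell\|_0\le Cd^{-1/2}$. Subtracting a multiple of $\psi_0$ from $f$ does not change $\int hf$, so we may assume that $\int f=0$ and $\|f\|_{s,-3/2}\le C$. Then $\chi=-\int_0^yf$ is even and vanishes at both walls. Hardy's inequality on each half of the interval gives $\|\chi\|_0\le C\|\ell f\|_0$. Thus $\|\chi\|_{s+1,-1/2}\le C$, while $\int hf=\int h_y\chi$.
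\end{proof}

\subsection{The noise}
Let $\Gamma\ge1$ be a constant depending only on $s$, to be fixed in Section \ref{sub:lyap}. Put
\[
\kappa=(\Gamma/L)^{1/4}.
\]
Then $\kappa\to0$ as $d\to0$, and we take $d$ so small that $\kappa\le1$. Define the Hilbert space
\[
\HH=\{F/\phi:\ F\in H^{s+1}(\TT)\text{ even and antisymmetric},\ F(0)=0\},\qquad \|F/\phi\|_\HH=\kappa^{-1}\|F\|_{s+1,-1/2},
\]
and let $(\vs_k)$ be an orthonormal basis of $\HH$. Thus
\begin{equation}\label{eq:riesz}
|\Lambda(\vs_\bullet)|=\sup_{\|\vs\|_\HH\le1}|\Lambda(\vs)|
\end{equation}
for every bounded linear functional $\Lambda$ on $\HH$. Each $\vs_k$ is odd and antisymmetric. From \eqref{eq:div} and $\phi\vs'=F'-\phi'\vs$ we get
\begin{equation}\label{eq:bessel}
[\vs_\bullet]_{s,-1/2}+[\phi\vs'_\bullet]_{s,-3/2}\le C\kappa .
\end{equation}
In particular $[\vs_\bullet]_{H^s(\TT)}<\infty$, so that $\sum_k\|\vs_k\|_j^2<\infty$ for all $j<s-\frac12$. From now on $\sigma_k=A\vs_k$ and $A\le1$. The parameters will be chosen in the order $\Gamma$, $d$, $A$.

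\subsection{Lagrangian coordinates and slow time}
Let $Y(x)=\int_0^x\rho$, let $X(y)$ be its inverse, and let $v=X_y=1/\rho(X)$. Until Section \ref{sec:inv}, $u$ denotes the velocity as a function of $y$. We use the time $\tau=A^2t$, and keep the name $W^k$ for the rescaled Brownian motions. The equations become
\begin{equation}\label{eq:lag}
A^2X_\tau=u,\qquad \dd u=\Big(\frac{u_y}{A^2v}-\frac1v\Big)_y\dd\tau+\sum_k\vs_k(X)\,\dd W^k .
\end{equation}
The effective velocity $w=(\log v)_y-u$, familiar from \cite{MV,CGT}, satisfies
\begin{equation}\label{eq:w}
\dd w=-\frac{w+u}{v}\,\dd\tau-\sum_k\vs_k(X)\,\dd W^k .
\end{equation}
Following \cite{KS}, we set $q=v\e^{-U}$, where $U$ is the primitive of $u$ for which $\int q=1$. Let $\Sigma_k$ be the primitive of $\vs_k(X)$ with $\int q\Sigma_k=0$, and put
\[
\Sigma^2=\sum_k\Sigma_k^2,\qquad m=\int\Big(\e^{-U}+\frac12q\Sigma^2\Big).
\]
Since $(\log q)_y=w$, we have $\dd\log q=\dd\tau/v-\sum_k\Sigma_k\dd W^k+\dd c$, with $c$ independent of $y$. It\^o's formula and $\int q=1$ force $\dd c=-m\,\dd\tau$. Hence
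\begin{align}
\dd q&=\Big(\e^{-U}+\frac12q\Sigma^2-mq\Big)\dd\tau-q\sum_k\Sigma_k\,\dd W^k,\label{eq:q}\\
\dd U&=\Big(\frac{u_y}{A^2v}-\frac1v+m\Big)\dd\tau+\sum_k\Sigma_k\,\dd W^k .\label{eq:U}
\end{align}
The advantage of $q$ is that the pressure enters \eqref{eq:q} only through the more regular function $\e^{-U}$.

The \emph{mirror image} of the solution is $\tilde X(y)=1-X(1-y)$, $\tilde u(y)=-u(1-y)$. As the $\vs_k$ are antisymmetric, it solves \eqref{eq:lag} with the same Brownian motions. A tilde marks the quantities attached to it. For $0\le\iota\le1$ and a function $f$ on $[0,1]$ we write
\[
X_\iota=\tilde X+\iota(X-\tilde X),\qquad \overline f=\int_0^1f(X_\iota)\,\dd\iota .
\]

\section{Moment bounds}\label{sec:moments}
We consider solutions with a smooth deterministic initial state. Given a sequence $T_n\to\infty$ and a process $F\ge0$, let
\[
\Av[F]=\limsup_{n\to\infty}\frac1{T_n}\,\E\int_0^{T_n}F\,\dd\tau .
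\]
If $\Phi\ge0$ and $\LL\Phi\le F_2-F_1$ with $F_1,F_2\ge0$, then $\Av[F_1]\le\Av[F_2]$. We use this without further comment.

We measure the size of the solution in two ways. The first is crude:
\[
B=2+\|w\|_{s-1}^2+\|u\|_{s-1}^2+\exp\sqrt{1+\|w\|_0^2+\|u\|_0^2},\qquad \nu=\|u\|_s .
\]
The second is adapted to the noise:
\[
\sfw=\|w\|_{s-1,-3/4},\qquad \sfa=2+\sfw+\exp\|w\|_{0,-3/4},\qquad \sfb=\sfa+\kappa\|w\|_0 .
\]
All these quantities are unchanged by the mirror symmetry. The letter $p$ denotes an exponent which may increase from line to line. In $\sfa^p$ it depends only on $s$, in $\sfb^p$ also on $\Gamma$, and in $B^p$ also on $d$. It never depends on $A$ or on the solution. As the three bases are at least $2$, constants are absorbed into these powers.

The functions $\log v$, $\log q$ and $U$ each vanish somewhere. Hence $v^{\pm1}$, $q^{\pm1}$ and $\rho^{\pm1}$ are bounded by $B^p$ in $H^s$, and $\sfb\le B^p$. Using \eqref{eq:lag} and \eqref{eq:w}, we also have
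\begin{equation}\label{eq:B}
\|\e^{\pm U}-1\|_{s+1}\le B^p\nu,\qquad |\LL B|\le B^p(1+\nu/A)^2,\qquad \QQ B\le B^p .
\end{equation}

\begin{proposition}\label{prop:crude}
Let $s_1=s-\frac23$. For all $p$ and $d$ there is $C_{p,d}$, independent of $A$, of the initial state and of $(T_n)$, such that
\[
\Av\big[(B+\|w\|_{s_1}+\|u\|_{s_1}/A)^p\big]+\Av\big[B^p(\nu/A)^{5/2}\big]\le C_{p,d}.
\]
The integrals of these processes over bounded time intervals have finite expectation, and $\E B(T)=O(T)$ as $T\to\infty$.
\end{proposition}

To keep track of error terms we introduce some terminology.

\begin{definition}
A solution is \emph{asymptotically symmetric} along $(T_n)$ if $\Av[\min(1,\|\rho-\tilde\rho\|_0)]=0$. A process $F\ge0$ is \emph{negligible} if
\[
\lim_{A\to0}\sup\Av[B^pF]=0\qquad\text{for all $p$ and $d$},
\]
and it is \emph{small} if
\[
\lim_{d\to0}\limsup_{A\to0}\,\sup\Av[\sfb^pF]=0\qquad\text{for all $p$}.
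\]
The suprema run over all sequences $(T_n)$, all solutions that are asymptotically symmetric along them and, where relevant, all perturbations. We write $\nn$ for a generic negligible process and $\eps$ for a generic small one.
\end{definition}

\begin{proposition}\label{prop:fine}
For every $p$ we have $\limsup_{d\to0}\limsup_{A\to0}\sup\Av[\sfb^p]<\infty$. Moreover, $\sfw$ is small.
\end{proposition}

Negligible processes are small. By the two propositions and the Cauchy--Schwarz inequality, both classes are stable under sums and square roots, and $B^p\nn=\nn$, $\sfb^p\eps=\eps$. The constants $\kappa$ and $d$ are small. The process
\[
\nn_0=B^p\big(A+\nu+\|X-\tilde X\|_{s+1}\big)
\]
and its square are negligible. For the last term this follows by interpolation: we have $\|X-\tilde X\|_0\le B^p\min(1,\|\rho-\tilde\rho\|_0)$, while Proposition \ref{prop:crude} controls $X-\tilde X$ in $H^{s+4/3}$.

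We call
\[
\big\{|X(\tfrac12)-\tfrac12|\le d,\ \|u\|_{s-1}\le1\big\}
\]
the \emph{regular event}. The indicator of its complement is at most $\nn_0$. On the regular event $v^{\pm1}$ and $q^{\pm1}$ are bounded by $\sfa^p$ in $\MM^s$, we have $\|q^{\pm1}-1\|_{\MM^s}\le\sfa^p\sfw$, and Lemma \ref{lem:tools}(c) applies to every $X_\iota$ with $j=s$ and $M=\sfa^p$.

Both proofs use the following observation. Suppose that $F'\ge F\ge0$, $B'\ge2$, $0<\lambda\le1$, and
\begin{equation}\label{eq:weak}
\lambda\LL F\le B'-F'/B',\qquad \lambda\QQ F\le B'F .
\end{equation}
Apply It\^o's formula and distinguish whether $F$ exceeds a large multiple of $(B')^2$. For every $k\ge2$ this gives an exponent $p_k$ with
\begin{equation}\label{eq:weak2}
\lambda\LL(1+F)^k\le (B')^{p_k}-(1+F)^{k-1}F'/B' .
\end{equation}
Hence, if all powers of $B'$ have bounded averages, so does $(1+F)^{k-1}F'/B'$, and so do all powers of $F$. The bounds do not depend on $\lambda$.

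\subsection{Proof of Proposition \ref{prop:crude}}
As usual, the estimates are first derived for finitely many smooth noise coefficients, for which the solution is smooth. They then pass to the limit, which is identified by uniqueness, and they provide the regularity needed for all later uses of It\^o's formula. We suppress this step, as well as localization by stopping times.

We start from a variant of the energy balance of \cite{CGT}. Let
\[
E=\frac12\|u\|_0^2+\frac12\|w\|_0^2-2A^2\int\log v,\qquad \DD=\int\frac{A^{-2}u_y^2+(\log v)_y^2}{v}.
\]
The last term of $E$ is nonnegative by Jensen's inequality. From \eqref{eq:lag} and \eqref{eq:w},
\[
\LL E=-\DD+\int|\vs_\bullet(X)|^2,\qquad \QQ E=\sum_k\Big(\int(u-w)\vs_k(X)\Big)^2 .
\]
Since $\int v=1$, both $\|u\|_{L^\infty}$ and $\|(\log v)_y\|_{L^1}$ are at most $\sqrt\DD$. Therefore $\QQ E\le C_d\DD$ and $E\le C(1+\DD)\e^{\sqrt\DD}$. In particular $\DD\to\infty$ as $E\to\infty$. For small $\gamma=\gamma(d)$ it follows that
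\[
\LL\e^{\gamma E}\le\gamma\e^{\gamma E}(C_d-\DD/2)\le C_d-\e^{\gamma E}.
\]
So all powers of $B_0=\exp\sqrt{1+\|w\|_0^2+\|u\|_0^2}$ have bounded averages. Next, $\LL\|u\|_0^2\le B_0^p-A^{-2}\|u\|_1^2/B_0^p$. Thus \eqref{eq:weak} holds for $F=\|u\|_0^2/A^2$, with $\lambda=A^2$.

We now go through $j=1,2,\dots,s-1,s_1$. Let $j'\ge j-1$ be the preceding level, and assume that all powers of $B_1=B_0+\|w\|_{j'}+\|u\|_{j'}/A$ have bounded averages. Then $\|v^{\pm1}\|_j+|\vs_\bullet(X)|_j\le B_1^p$. Let $\Lambda=(1-\partial_y^2)^{1/2}$. The inequality
\[
|\langle k\rangle^j-\langle l\rangle^j|\le C\langle k-l\rangle^j+C\langle k-l\rangle^{1/4}\langle l\rangle^{j-1/4}
\]
and Young's convolution inequality give $\|[\Lambda^j,g]f\|_0\le C\|g\|_j\|f\|_{j-1/4}$. By interpolation,
\[
(f,f/v)_{H^j}\ge B_1^{-p}\|f\|_j^2-B_1^p\|f\|_{-1}^2 .
\]
Taking $f=u_y$ and $f=w$, we obtain
\[
\LL\|u\|_j^2\le B_1^p-\frac{\|u\|_{j+1}^2}{A^2B_1^p},\qquad \LL\|w\|_j^2\le B_1^p(1+\|u\|_j^2)-\frac{\|w\|_j^2}{B_1^p}.
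\]
The quadratic variations are at most $B_1^p\|u\|_j^2$ and $B_1^p\|w\|_j^2$. We apply \eqref{eq:weak2} first to $F=\|u\|_j^2/A^2$, with $F'=\|u\|_{j+1}^2/A^2$ and $\lambda=A^2$, and then to $F=\|w\|_j^2$. This completes the induction.

Finally $\nu^3\le\|u\|_{s_1}\|u\|_{s_1+1}^2$. So at the last level \eqref{eq:weak2} bounds $\Av[(\nu/A)^3/B_1^p]$, and H\"older's inequality gives the exponent $5/2$ with any power of $B$. The finite-time statements follow by integrating the same inequalities. \qed

\subsection{Proof of Proposition \ref{prop:fine}}
Let $E_j=\int\ell^{1/2}|Z^jw|^2$ for $j\le s-1$. Off the regular event, $\LL E_j$ and $\QQ E_j$ are negligible, so we argue on it. Up to negligible errors, we may replace $(w+u)/v$ by $w/q$ in \eqref{eq:w}.

Put $\DD_0=\int\ell^{1/2}w^2/q$. Since $(q^{-1/2})_y=-\frac12wq^{-1/2}$ and $q=1$ somewhere, we have $\|q^{-1/2}-1\|_{L^\infty}\le C\sqrt{\DD_0}$. Hence
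\[
\|1/q\|_{L^\infty}\le C(1+\DD_0),\qquad \DD_0\ge c\min(1,E_0).
\]
By \eqref{eq:bessel} and Lemma \ref{lem:tools}(a), $|\vs_\bullet(X)|^2\le C\kappa^2/\ell(X)\le C\kappa^2\|1/q\|_{L^\infty}/\ell$. Also $[\vs_\bullet]_{L^2}\le C\kappa$. It follows that
\[
\LL E_0\le-2\DD_0+C\kappa^2(1+\DD_0)+\nn,\qquad \QQ E_0\le C\kappa^2\DD_0+\nn .
\]
Let $\Phi(E)=\exp(k\sqrt{1+E})$ with $k\ge1$. When $k\kappa^2$ is small enough,
\[
\LL\Phi(E_0)\le\Phi'(E_0)\big(C\kappa^2-c\min(1,E_0)\big)+\nn .
\]
As $\Phi'(E_0)\le C_k+\Phi'(E_0)\min(1,E_0)$, this gives $\Av[\Phi'(E_0)\min(1,E_0)]\le C_k\kappa^2+\Av[\nn]$. So in the iterated limit all powers of $\exp\sqrt{E_0}$ have bounded averages, and the average of $E_0$ tends to zero.

Now let $j\ge1$ and $\sfa_j=2+\exp\sqrt{E_0}+E_1+\dots+E_j$. Recall that $Z(1/q)=-\ell w/q$. For $j\ge2$ the product rule gives $\|[Z^j,1/q]w\|_{0,-3/4}\le\sfa_{j-1}^p\|w\|_{j-1,-3/4}$. For $j=1$ this commutator is at most $\sfa_0^p\sqrt{E_0}\,\|\ell w\|_{L^\infty}$, where $\|\ell w\|^4_{L^\infty}\le CE_0(E_0+E_1)$. Parts (a) and (c) of Lemma \ref{lem:tools} give $|\vs_\bullet(X)|_{j,-3/4}\le\kappa\sfa_{j-1}^p$. By Young's inequality,
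\[
\LL E_j\le-\frac{E_j}{\sfa_0^p}+\sfa_{j-1}^p(\kappa^2+E_0+\dots+E_{j-1})+\nn,\qquad \QQ E_j\le\sfa_{j-1}^pE_j+\nn .
\]
Negligible terms remain so after multiplication by powers of $E_j$, so \eqref{eq:weak2} applies. By induction on $j$, all powers of $E_j$ have bounded averages in the iterated limit. The first inequality then shows that the average of $E_j$ tends to zero.

Finally, $F=\kappa^2\|w\|_0^2$ satisfies $\LL F\le\kappa^4L\,\sfa^p-F/\sfa^p+\nn$ and $\QQ F\le\sfa^pF+\nn$. Since $\kappa^4L=\Gamma$, one more use of \eqref{eq:weak2} bounds the averages of the powers of $\sfb$. That $\sfw$ is small now follows from the Cauchy--Schwarz inequality. \qed

\section{The difference of two solutions}\label{sec:diff}
We treat two cases at once.
\begin{itemize}
\item[(N)] The initial state is not in $\Sym$, and $\delta F=F-\tilde F$.
\item[(L)] The initial state is in $\Sym$, so that $\tilde F=F$, and $\delta F$ is the derivative of $F$ with respect to the initial state, in a direction as in Theorem \ref{thm:sym}(ii).
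\end{itemize}
Let $\xi=\delta X$, $\eta=\delta Y$ and $\hat\xi=\int_0^y\delta q$. In both cases $\eta$ is symmetric, $\delta\rho=\eta_x$, and
\begin{equation}\label{eq:rules}
\delta(FG)=F\,\delta G+\tilde G\,\delta F,\qquad \delta[f(X)]=\xi\,\overline{f'},\qquad \eta\circ X=-\overline{\tilde\rho}\,\xi .
\end{equation}

\subsection{The equations}\label{sub:eqs}
For a positive function $b$, let $\II_bh$ be the primitive of $h$ with $\int b\,\II_bh=0$. Let $\Pi f=f-\tilde q\int f$. For odd functions $h,h'$ define
\begin{align*}
\sfs_k[h,h']&=\II_{\tilde q}\big(h'\,\overline{\vs_k'}\big)-\int h_y\Sigma_k,\qquad
\sfg_k[h,h']=-h_y\Sigma_k-\tilde q\,\sfs_k[h,h'],\\
\sfi[h,h']&=\frac12\Pi\Big(h_y\Sigma^2+\tilde q\sum_k(\Sigma_k+\tilde\Sigma_k)\,\sfs_k[h,h']\Big).
\end{align*}
Here the prime on $h'$ is only a label. We have $\delta\Sigma_k=\sfs_k[\hat\xi,\xi]$, and \eqref{eq:q} gives
\begin{equation}\label{eq:dq}
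\dd\,\delta q=\big(-m\,\delta q+\Pi\,\delta\e^{-U}+\sfi[\hat\xi,\xi]\big)\dd\tau+\sum_k\sfg_k[\hat\xi,\xi]\,\dd W^k .
\end{equation}

The term $\delta\e^{-U}$ is essentially a time derivative, and we now remove it. Put
\[
b=\tilde v\int_0^1\e^{\iota(U-\tilde U)}\dd\iota,\qquad b_1=\int_0^1\e^{-\tilde U-\iota(U-\tilde U)}\dd\iota .
\]
Then $\delta\e^{-U}=-b_1\delta U$. From $v=q\e^U$ we get $b\,\delta U=\xi_y-\e^U\delta q$. Since $(\delta U)_y=A^2\xi_\tau$, it follows that
\begin{equation}\label{eq:dU}
\delta U=A^2\II_b\xi_\tau-c_1,\qquad c_1=\frac{\int\e^U\delta q}{\int b},\qquad |c_1|\le B^p\nu\|\hat\xi\|_{-s}.
\end{equation}
The last bound uses $\int\delta q=0$ and \eqref{eq:B}. Let $\mathcal Th=\Pi(b_1\II_bh)$, and define the odd function $\zeta$ by
\[
\zeta_y=\delta q+A^2\mathcal T\xi .
\]
By \eqref{eq:lag}, \eqref{eq:q} and \eqref{eq:U}, the coefficients $b$, $b_1$ and $\tilde q$ are It\^o processes with the following bounds. They and their reciprocals are at most $B^p$ in $H^s$. Their drifts are at most $B^p(1+\nu/A^2)$ in $H^{s-1}$. Their diffusion coefficients have $|\cdot|_{H^s}$ norm at most $B^p$. Since $\xi$ has finite variation, \eqref{eq:dq} and \eqref{eq:dU} yield
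\begin{equation}\label{eq:zeta}
\dd\zeta_y=\big(-m\,\delta q+\sfi[\hat\xi,\xi]+f\big)\dd\tau+\sum_k\big(\sfg_k[\hat\xi,\xi]+f_k\big)\dd W^k .
\end{equation}
Here $f=c_1\Pi b_1+A^2(\LL\mathcal T)\xi$, and the $f_k$ are the diffusion coefficients of $A^2\mathcal T$ applied to $\xi$. Because $\II_b$ gains one derivative,
\begin{equation}\label{eq:f}
\|\zeta-\hat\xi\|_{-s}+|f_\bullet|_{-s-1}\le A^2B^p\|\xi\|_{-s-1},\qquad \|f\|_{-s-1}\le B^p(A^2+\nu)\big(\|\xi\|_{-s}+\|\hat\xi\|_{-s}\big).
\end{equation}

We also need the parabolic equation for $\xi$. On odd functions, let $Kh=-\int_0^yb\,\II_bh$. This is the inverse of $-\partial_yb^{-1}\partial_y$. For $-s-1\le j\le s-1$ it is an isomorphism from $H^j$ to $H^{j+2}$, with both norms at most $B^p$. By \eqref{eq:dU} and \eqref{eq:B},
\begin{equation}\label{eq:par}
A^2K\xi_\tau=\check\xi-\xi,\qquad \check\xi=\int_0^y(\e^U\delta q-c_1b),\qquad \|\check\xi-\hat\xi\|_{-s}\le B^p\nu\|\hat\xi\|_{-s}.
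\end{equation}
So we expect $\xi$ to follow $\zeta$ when $A$ is small. To quantify this, we take exponents $p_1,p_2$ and set
\[
\lambda=\frac1{1+AB^{p_2}},\qquad \omega=\xi-\lambda\zeta,\qquad D=\|\omega\|_{-s}^2,\qquad \YY=A^2B^{p_1}\int\omega K^{s+1}\omega .
\]
The squared size of the perturbation is
\[
\NN=|\zeta|^2+\YY,\qquad\text{where}\quad |\zeta|^2=\kappa^2\|\zeta_y\|_\ev^2+\theta(\zeta)^2 .
\]
If $\NN=0$, then $\xi$, $\delta q$ and $\delta u$ vanish. Thus $\NN(0)>0$. The two results of this section are the following.

\begin{proposition}\label{prop:coef}
Let $h,h'$ be odd. On the regular event,
\begin{equation}\label{eq:fineg}
|\sfg_\bullet[h,h']|_\ev+\kappa^{-1}\|\sfi[h,h']\|_\ev\le\kappa\sfa^p\big(\|h_y\|_\ev+\|h'\|_\od\big).
\end{equation}
Without any restriction,
\begin{align}
|\sfg_\bullet[h,h']|_{-s-1}+\|\sfi[h,h']\|_{-s-1}&\le B^p\big(\|h\|_{-s}+\|h'\|_{-s}\big),\label{eq:crudeg}\\
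|\sfg_\bullet[0,\xi]|_{-s-1}&\ge B^{-p}\|\xi\|_{-s}.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:slave}
The exponents $p_1,p_2$ can be chosen, depending on $d$, so that the following holds. Almost surely $\NN>0$ at all times. For every $p$, the process $B^pD/\NN$ is integrable on bounded time intervals with respect to $\dd\tau\otimes\mathbb P$, and $\Av[B^pD/\NN]\le C_{p,d}A^{3/8}$. Moreover,
\begin{equation}\label{eq:slave}
D+\YY+|\LL\YY|+\|\xi-\zeta\|_{-s}^2+\|\hat\xi-\zeta\|_{-s}^2\le\nn\NN,\qquad \QQ\YY\le\nn\NN^2 .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:coef}}
On the regular event, \eqref{eq:bessel} and parts (a) and (c) of Lemma \ref{lem:tools} give
\begin{equation}\label{eq:Sigma}
[\vs_\bullet(X_\iota)]_{s,-1/2}+[\phi\,\vs_\bullet'(X_\iota)]_{s,-3/2}+[\Sigma_\bullet]_{\MM^{s+1}}+|\Sigma_\bullet|_{\MM^s}\le\kappa\sfa^p ,
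\end{equation}
and the same holds for $\tilde\Sigma_\bullet$. Applying part (b) to $(\Sigma^2)_y=2\sum_k\vs_k(X)\Sigma_k$, we also get $\|\Sigma^2\|_{\MM^{s+1}}\le\kappa^2\sfa^p$. By duality and part (b),
\[
|h_y\Sigma_\bullet|_\ev+\Big|\int h_y\Sigma_\bullet\Big|+\kappa^{-1}\|h_y\Sigma^2\|_\ev\le\kappa\sfa^p\|h_y\|_\ev .
\]
Next, let $\chi_k$ be even functions and $\Psi_k=\int_0^y\Pi\chi_k$. These primitives vanish at both walls, so $\|\Psi_k/\phi\|_{\MM^s}\le\sfa^p\|\chi_k\|_{s,-1/2}$ by \eqref{eq:div}. Hence, by part (b) again,
\[
\Big|\sum_k\int\II_{\tilde q}\big(h'\overline{\vs_k'}\big)\chi_k\Big|=\Big|\int h'\sum_k\phi\overline{\vs_k'}\,\frac{\Psi_k}{\phi}\Big|\le\kappa\sfa^p\|h'\|_\od\,|\chi_\bullet|_{s,-1/2}.
\]
Only $s$ derivatives of $\chi_k$ are used here. We may therefore absorb the factor $\tilde q$ into $\chi_k$, which gives the bound on $\sfg_\bullet$. We may also take $\chi_k=\tilde q(\Sigma_k+\tilde\Sigma_k)\chi$ with a single test function $\chi$, which gives the bound on $\sfi$. This proves \eqref{eq:fineg}. Now repeat the argument in the spaces with $d=1$, keeping the noise fixed. The condition on $X(\frac12)$ is then void, and we obtain \eqref{eq:crudeg}.

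We turn to \eqref{eq:lower}. For $j=1,3$ let $\psi=\phi^j\circ\int_0^y\tilde q$, and let $\Psi$ be a primitive of $\psi$. The even function $\psi_y/\tilde q$ is bounded by $B^p$ in $H^{s+1}$. Testing $\sfg_k[0,\xi]$ against it gives
\[
\int\psi\,\delta[\vs_k(X)]\,\dd y=\int\vs_k\,\partial_x\delta[\Psi(Y)]\,\dd x=-\int\vs_k'\,\eta\,\psi_j\,\dd x .
\]
Here $\psi_j$ is the symmetric part of $\int_0^1\psi(\tilde Y+\iota(Y-\tilde Y))\dd\iota$; we used that $\vs_k'\eta$ is symmetric. Every even symmetric function $g\in H^{s-1}$ with mean zero and $\phi g\in H^s$ is the derivative of an element of $\HH$. By \eqref{eq:riesz}, all such $g$ satisfy
\begin{equation}\label{eq:twotest}
\Big|\int g\,\eta\,\psi_j\Big|\le B^p\|\phi g\|_s\,|\sfg_\bullet[0,\xi]|_{-s-1},\qquad j=1,3 .
\end{equation}
The functions $(\psi_1/\phi)^{\pm1}$ and $\varrho=\psi_3/\psi_1$ are bounded by $B^p$ in $H^s$. Since $\varrho(0)=0$ and $\varrho(\frac12)\ge B^{-p}$, the variance of $\varrho$ on $(0,1)$ is at least $B^{-p}$. Given an odd symmetric $F\in H^s$, put
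\[
g_3=\frac{\int F/\psi_1}{\operatorname{Var}\varrho}\Big(\varrho-\int\varrho\Big),\qquad g_1=\frac F{\psi_1}-\varrho g_3 .
\]
Both have mean zero, $\|\phi g_j\|_s\le B^p\|F\|_s$, and $F=g_1\psi_1+g_3\psi_3$. As $\eta$ is symmetric, \eqref{eq:twotest} bounds $\|\eta\|_{-s}$. Finally $\|\xi\|_{-s}\le B^p\|\eta\|_{-s}$ by \eqref{eq:rules}. \qed

\subsection{Proof of Proposition \ref{prop:slave}}\label{sub:visc}
Since $s$ is even, the mapping properties of $K$ give an exponent $p_0$ with
\[
B^{-p_0}\|h\|_{-j}^2\le\int hK^jh\le B^{p_0}\|h\|_{-j}^2,\qquad j=s,\ s+1 .
\]
If $p_1\ge p_0$, then $A^2\|\omega\|_{-s-1}^2\le\YY$. With \eqref{eq:f}, it follows that $A\|\xi\|_{-s-1}$, $\|\hat\xi\|_{-s}$ and $\|\xi-\omega\|_{-s}$ are at most $B^p\sqrt\NN$, where $p$ does not depend on $p_1,p_2$. Let $\JJ$ be the sum of the squared $|\cdot|$ norms of the diffusion coefficients of $\zeta$. By \eqref{eq:zeta}, \eqref{eq:f}, \eqref{eq:crudeg} and \eqref{eq:lower}, we may enlarge $p_0$ so that
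\begin{equation}\label{eq:J}
B^{-p_0}D-B^{p_0}\NN\le\JJ\le B^{p_0}(D+\NN),\qquad |\LL\zeta|\le B^{p_0}(1+\nu)\sqrt{D+\NN}.
\end{equation}
Fix $p_1=2p_0+4$. Let $\alpha=\YY/\NN$, and denote by $\rr$ any process of the form
\[
\rr=B^p\big((1+\nu/A)^2\alpha+A^2+\nu^2\big).
\]
We work up to the first zero of $\NN$.

\smallskip
\emph{Step 1: the evolution of $\YY$.} We claim that, given $\gamma\in(0,1)$, we can choose $p_2$ so that
\begin{equation}\label{eq:Y}
\LL\YY\le-(B^{p_0+4}-2)D+\rr\NN,\qquad |\LL\YY|\le B^pD+\rr\NN,\qquad \QQ\YY\le\YY\,(\gamma B^{-p_0}D+\rr\NN).
\end{equation}
It\^o's formula produces the following terms.

(a) By \eqref{eq:par}, the contribution of $\xi_\tau$ is $-2B^{p_1}\int(\omega+\lambda\zeta-\check\xi)K^s\omega$. Since $\|\lambda\zeta-\check\xi\|_{-s}\le B^p(A+\nu)\sqrt\NN$, this is at most $-B^{p_1-p_0}D+\rr\NN$.

(b) The derivative of $\int\omega K^{s+1}\omega$ with respect to $b$ in a direction $\dot b$ is
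\[
\sum_{i+j=s}\int\dot b\,(\II_bK^i\omega)(\II_bK^j\omega).
\]
For $i\le j$, measure the two factors in $H^{2i-s+1}$ and $H^{s-2i}$. This bounds the sum by $B^p\|\dot b\|_{s-1}\|\omega\|_{-s}\|\omega\|_{-s-1}$. So the drift of $b$ contributes at most $B^p(1+\nu/A)\sqrt{D\YY}$.

(c) By \eqref{eq:B} and \eqref{eq:J}, the drift of $\lambda\zeta$ contributes at most
\[
AB^p(1+\nu)\sqrt{\YY(D+\NN)}+B^p(A+\nu)^2\NN .
\]

(d) The It\^o term due to the diffusion of $\omega$ is at most $C_dB^{p_1+p_0}A^2\lambda^2\JJ+A^2B^p\NN$. Since $A\lambda\le B^{-p_2}$ and $\lambda\le1$, for large $p_2$ this is at most $\frac\gamma8B^{-p_0}D+\rr\NN$.

(e) The operator $K^{s+1}:H^{-s-1}\to H^{s+1}$ depends smoothly on $b\in H^s$, with derivatives bounded by $B^p$. So the remaining terms, which involve the diffusion of $b$ or the factor $B^{p_1}$, are at most $B^p(1+\nu/A)^2\YY+AB^p\sqrt{\YY(D+\NN)}$.

Young's inequality now gives the first two bounds in \eqref{eq:Y}. The third holds because $\QQ\YY$ is at most $8\YY$ times the term in (d), plus $B^p\YY^2$.

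\smallskip
\emph{Step 2: the evolution of $\alpha$.} We have $\LL|\zeta|^2\ge\JJ-2|\zeta||\LL\zeta|$ and $\QQ|\zeta|^2\le4(1-\alpha)\NN\JJ$. It\^o's formula for $\alpha=\YY/(|\zeta|^2+\YY)$ yields
\[
\NN\LL\alpha\le-\alpha\JJ+4\alpha(1-\alpha)\JJ+(1-\alpha)\LL\YY+2\alpha|\zeta||\LL\zeta|+C\sqrt{\frac{\JJ\,\QQ\YY}{\NN}}+C\frac{\QQ\YY}{\NN}.
\]
By \eqref{eq:Y}, the last two terms are at most $\frac12\alpha\JJ+C\gamma B^{-p_0}D+\rr\NN$. Fix $\gamma$ so that $C\gamma\le\frac18$. By \eqref{eq:J}, the fourth term is at most $\frac18B^{-p_0}D+\rr\NN$. The second and third together are at most $-(1-\alpha)D+\rr\NN$. The lower bound in \eqref{eq:J} gives $-\frac12\alpha\JJ\le-\frac12\alpha B^{-p_0}D+\rr\NN$. Altogether,
\[
\LL\alpha\le-\tfrac14B^{-p_0}D/\NN+\rr .
\]
Moreover $\QQ\alpha\le C\alpha^2\JJ/\NN+C\alpha(D/\NN+\rr)$. Using \eqref{eq:B} and Young's inequality for the covariation of $B$ and $\alpha$, we find for every $p_3\ge p_0$
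\[
\LL(B^{p_3}\alpha)\le-\tfrac18B^{p_3-p_0}D/\NN+\rr .
\]
Now $\alpha\le\alpha^{1/5}$ and $\alpha\le A^2B^{p_1+p_0}D/\NN$. Young's inequality with exponents $5$ and $5/4$ therefore gives
\begin{equation}\label{eq:r}
\rr\le\tfrac1{16}D/\NN+A^{3/8}B^p(1+\nu/A)^{5/2},
\end{equation}
and so
\[
\LL(B^{p_3}\alpha)\le-\tfrac1{16}B^{p_3-p_0}D/\NN+A^{3/8}B^p(1+\nu/A)^{5/2}.
\]

\smallskip
\emph{Step 3: conclusion.} By Proposition \ref{prop:crude}, the last inequality shows that $B^pD/\NN$ is integrable up to the smaller of any fixed time and the first zero of $\NN$. By \eqref{eq:J}, \eqref{eq:Y} and \eqref{eq:r}, so are $|\LL\log\NN|$ and $\QQ\log\NN$. Hence $\log\NN$ cannot reach $-\infty$ in finite time, and $\NN$ never vanishes. The same inequality now gives $\Av[B^pD/\NN]\le C_{p,d}A^{3/8}$. Thus $D/\NN$, $\alpha$ and $\rr$ are negligible. Then \eqref{eq:slave} follows from \eqref{eq:f}, \eqref{eq:Y} and $1-\lambda\le AB^{p_2}$. \qed

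\section{Instability of symmetric flows}\label{sec:inst}
The aim of this section is the following growth estimate.

\begin{theorem}\label{thm:grow}
There are $\Gamma$, $d$ and $A_0>0$ such that, for $A\le A_0$, in both cases (N) and (L), every solution that is asymptotically symmetric along $(T_n)$ satisfies
\[
\liminf_{n\to\infty}\frac1{T_n}\,\E\log\NN(T_n)\ge\frac12 .
\]
\end{theorem}

\subsection{The reduced system}
Put $h_0=\phi q$, and let
\[
R=\kappa\zeta_y,\qquad \theta=\theta(\zeta),\qquad P=\kappa(h_0)_y,\qquad S_k=\kappa(h_0\Sigma_k)_y .
\]
Then $\NN=\|R\|_\ev^2+\theta^2+\YY$ and $\|P\|_\ev\le\sfb^p$.

\begin{proposition}\label{prop:red}
We have
\begin{align*}
\dd R&=(-R+e)\,\dd\tau-\sum_k(\theta S_k+e_k)\,\dd W^k,\\
\dd P&=(-P+e')\,\dd\tau-\sum_kS_k\,\dd W^k,\\
\dd\theta&=(-\theta+e'')\,\dd\tau+\sum_kg_k\,\dd W^k,
\end{align*}
where $\|e\|_\ev+|e''|\le\eps\sqrt\NN$, $|e_\bullet|_\ev^2\le\eps\NN$ and $\|e'\|_\ev+[S_\bullet]_\ev^2\le\eps$. Moreover, there are $0<c_0<C_0$, independent of $\Gamma$, such that
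\begin{gather}
c_0\|R-\theta P\|_\ev^2-\eps\NN\le|g_\bullet|^2\le C_0\|R-\theta P\|_\ev^2+\eps\NN,\label{eq:feed}\\
c_0\Gamma-\eps\le|S_\bullet|_\ev^2\le C_0\Gamma+\eps,\label{eq:G}
\end{gather}
and the indicator of the event $\|P\|_\ev^2\notin[c_0\Gamma,C_0\Gamma]$ is small.
\end{proposition}

\begin{proof}
By \eqref{eq:f}, \eqref{eq:crudeg} and \eqref{eq:slave}, we may drop $f$ and $f_k$ from \eqref{eq:zeta} and replace $\hat\xi$ and $\xi$ by $\zeta$, at the cost of negligible errors. By the same bounds, all errors are negligible off the regular event. So we argue on that event. We write $\sfg_k[h]$ for $\sfg_k[h,h]$, and similarly for $\sfs_k$ and $\sfi$. The symbol $o$ stands for any nonnegative process whose square is small, such as $\sfb^p(\kappa+d^{1/2}+\sfw)+\nn_0$. By \eqref{eq:Sigma}, $|m-1|\le o$.

On $\{\sfw\le1\}$ the factor $\sfa^p$ is bounded by a constant depending only on $s$, and the indicator of $\{\sfw>1\}$ is small. It is therefore enough to prove \eqref{eq:feed} and \eqref{eq:G} with $\sfa^p$ in the upper bounds, and to assume $\sfw\le1$ in the lower bounds.

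\smallskip
\emph{Step 1: splitting off a translation.} Let $v_0=\theta(h_0)$. Then $v_0\ge\sfa^{-p}$. Also $|v_0-1|\le o$, because $\theta(\phi)\to1$ as $d\to0$. Write
\[
\zeta=\frac{\theta}{v_0}h_0+h,\qquad Q=\kappa h_y=R-\frac\theta{v_0}P .
\]
Then $\theta(h)=0$, so that $\kappa\|h\|_\od\le C\|Q\|_\ev$ by Lemma \ref{lem:hardy}. Furthermore $\|Q-(R-\theta P)\|_\ev\le o|\theta|$ and $\|Q\|_\ev\le\sfb^p\sqrt\NN$. By \eqref{eq:fineg},
\begin{equation}\label{eq:hpart}
|\sfg_\bullet[h]|_\ev\le\sfa^p\|Q\|_\ev,\qquad \|\sfi[h]\|_\ev\le\kappa\sfa^p\|Q\|_\ev .
\end{equation}

For $h_0$ we compute explicitly. Up to an error $\nn_0$ in the norm $|\cdot|_{L^2}$, we have $h_0\overline{\vs_k'}=\phi\,(\vs_k(X))_y$ and $\tilde\Sigma_k=\Sigma_k$. Also $\|\tilde q-q\|_{L^\infty}\le\nn_0$. Integrate by parts in both terms of $\sfs_k[h_0]$ and use $[\vs_\bullet(X)]_{L^2}\le\kappa\sfa^p$. This gives $|\sfs_\bullet[h_0]-\phi\vs_\bullet(X)|_{L^2}\le o$. Since $(\Sigma_k)_y=\vs_k(X)$, it follows that
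\begin{equation}\label{eq:h0part}
\big|\sfg_\bullet[h_0]+(h_0\Sigma_\bullet)_y\big|_{L^2}\le o,\qquad \big\|\sfi[h_0]-\tfrac12(h_0\Sigma^2)_y\big\|_0\le o .
\end{equation}
From \eqref{eq:Sigma} and $\kappa\|(h_0)_y\|_0\le\sfb^p$ we also obtain
\begin{equation}\label{eq:misc}
|\theta(h_0\Sigma_\bullet)|+|\theta(h_0\Sigma^2)|+\kappa\|(h_0\Sigma^2)_y\|_0+\big|S_\bullet-\kappa h_0\vs_\bullet(X)\big|_{L^2}+[S_\bullet]_{L^2}\le o .
\end{equation}
Now multiply \eqref{eq:zeta} by $\kappa$, or test it against $\chi_0$. Estimates \eqref{eq:hpart}--\eqref{eq:misc} give the equations for $R$ and $\theta$, and the upper bound in \eqref{eq:feed}. The equation for $P$ follows from \eqref{eq:q} and \eqref{eq:misc}.

\smallskip
\emph{Step 2: an Eulerian formula for $g_k$.} Let $\sfG(x)=\int_0^x\chi_0$. This function is odd and symmetric, $\sfG\ge c\phi$, and $(\sfG/\phi)^{\pm1}$ is bounded in $\MM^{s+1}$ by \eqref{eq:div}. Define
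\[
E_k=\int\delta\rho\,\sfG\vs_k\,\dd x=\int\delta[(\sfG\vs_k)(X)]\,\dd y=\int\xi\,\big(\sfG(\tilde X)\overline{\vs_k'}+\vs_k(X)\overline{\chi_0}\big)\,\dd y .
\]
We claim that
\begin{equation}\label{eq:gE}
|g_\bullet-E_\bullet|\le o\sqrt\NN .
\end{equation}
Again we may replace $\xi$ by $\zeta$. The part $\theta h_0/v_0$ contributes at most $o|\theta|$ to $g_\bullet$, by \eqref{eq:h0part} and \eqref{eq:misc}. It contributes at most $o|\theta|$ to $E_\bullet$, by the same integration by parts as in Step 1.

For the part $h$, put $c_2=\int\tilde q\chi_0$ and $\sfG_1=\int_0^y\tilde q(\chi_0-c_2)$. From the definition of $\sfg_k$,
\[
\int\sfg_k[h]\chi_0=\int h\,\big(\vs_k(X)(\chi_0-c_2)-\Sigma_k\psi_0+\overline{\vs_k'}\,\sfG_1\big).
\]
So $h$ contributes $\int hF_k$ to $g_k-E_k$, where
\[
F_k=\vs_k(X)\big(\chi_0-c_2-\overline{\chi_0}\big)-\Sigma_k\psi_0+\phi\overline{\vs_k'}\;\frac{\sfG_1-\sfG(\tilde X)}{\phi}.
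\]
Since $\int\chi_0=0$, we have $|c_2|\le\sfa^p\sfw$. The function $\chi_0$ is a step smoothed at scale $d$, so that $|\chi_0(X_\iota)-\chi_0|\le\sfa^pd/\ell$ and $|Z^j\chi_0|\le C_jd^2/\ell^2$ for $j\ge1$. With Lemma \ref{lem:tools}(c), this gives $\|\chi_0(X_\iota)-\chi_0\|_{s,-3/4}\le\sfa^pd^{3/4}$. Consequently
\[
(\sfG_1-\sfG(\tilde X))_y=\tilde q(\chi_0-c_2)-\tilde v\,\chi_0(\tilde X)
\]
is at most $o$ in $H^s_{-3/4}$. By \eqref{eq:div}, the last fraction in $F_k$ is at most $o$ in $\MM^s$. Then \eqref{eq:Sigma} yields $[F_\bullet]_{s,-3/2}\le\kappa o$. As $\kappa\|h\|_\od\le C\|Q\|_\ev$, this proves \eqref{eq:gE}.

\smallskip
\emph{Step 3: the lower bound in \eqref{eq:feed}.} Since $\delta\rho$ is antisymmetric, $\|\delta\rho\|_\ev$ may be computed with antisymmetric test functions $\chi$. For such a $\chi$ of norm one, the function $(\chi-\chi(0)\chi_0/\chi_0(0))/\sfG$ belongs to $\HH$ and has norm at most $C/\kappa$. By \eqref{eq:riesz},
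\[
\kappa\|\delta\rho\|_\ev\le C|E_\bullet|+C\kappa\Big|\int\delta\rho\,\chi_0\Big| .
\]
The last integral equals $-\int\xi\overline{\psi_0}$. We have $\|\overline{\psi_0}\|_{L^1}\le\sfa^p$ and $\|\overline{\psi_0}\|_{s,-3/2}\le\sfa^pd^{1/2}$. By the splitting of Step 1, the last term is therefore at most $o\sqrt\NN$.

On the other hand, \eqref{eq:rules} and Lemma \ref{lem:tools}(c) give $\|(\overline{\tilde\rho}\,\xi)_y\|_\ev\le\sfa^p\|\delta\rho\|_\ev$. The function $\overline{\tilde\rho}-1/q$ is at most $\nn_0$ in $L^2$, and all powers of its $H^{s+1/3}$ norm have bounded averages by Proposition \ref{prop:crude}. By interpolation, the square of its $H^s$ norm is negligible. So we may replace $\overline{\tilde\rho}\,\xi$ by
\[
\frac\zeta q=\frac\theta{v_0}\phi+h+h\Big(\frac1q-1\Big).
\]
By Lemma \ref{lem:hardy} and $\|1/q-1\|_{\MM^s}\le\sfa^p\sfw$, we have $\kappa\|(\zeta/q)_y\|_\ev\ge\|Q\|_\ev-o\sqrt\NN$. Combining these inequalities with \eqref{eq:gE} proves the lower bound.

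\smallskip
\emph{Step 4: proof of \eqref{eq:G}.} By \eqref{eq:misc}, we may replace $S_k$ by $\kappa h_0\vs_k(X)$. The upper bound follows from $|\vs_\bullet(X)|^2\le\kappa^2\sfa^p/\ell$ and $\kappa^4L=\Gamma$.

For the lower bound, recall that $\sfw\le1$, so that $v$ and $q$ are comparable to $1$. Fix a smooth nonzero $\chi\ge0$ supported in $(\frac12,1)$. Let $\chi_i(y)=2^{i/2}\chi(2^i(\frac12-y))$, for the integers $i$ with $C_1d\le2^{-i}\le1/C_1$, where $C_1$ is a large constant. For small $d$ there are at least $cL$ such $i$. The $\chi_i$ have disjoint supports and bounded norms in $H^{s+1}_{-1/2}$. Hence $\|F\|_\ev^2\ge c\sum_i(\int F\chi_i)^2$ for every $F$.

The set $X(\operatorname{supp}\chi_i)$ lies to the left of $\frac12$, at a distance comparable to $2^{-i}$. So there is $\vs$ in the unit ball of $\HH$ with $\vs\ge c\kappa2^{i/2}$ on this set. By \eqref{eq:riesz}, $|\int h_0\vs_\bullet(X)\chi_i|\ge c\kappa$. Summing over $i$ gives $|\kappa h_0\vs_\bullet(X)|_\ev^2\ge c\kappa^4L=c\Gamma$.

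\smallskip
\emph{Step 5: the size of $P$.} Let $n=\|P\|_\ev^2$. We have shown that $|\LL n+2n-|S_\bullet|_\ev^2|+\QQ n\le\eps$. Take a smooth $\Phi\ge0$ on $[0,\infty)$ with nondecreasing derivative, such that $\Phi'=-1$ on $[0,c_0\Gamma/8]$, $\Phi'=0$ on $[c_0\Gamma/4,C_0\Gamma]$ and $\Phi'=1$ on $[2C_0\Gamma,\infty)$. Then \eqref{eq:G} gives
\[
\LL\Phi(n)\le-\tfrac12c_0\Gamma\,\mathbf 1_{\{n\notin[c_0\Gamma/8,\,2C_0\Gamma]\}}+\eps .
\]
So this indicator is small, and it remains to rename $c_0$ and $C_0$.
\end{proof}

\subsection{A Lyapunov function}\label{sub:lyap}
The martingale $\sum_k\int S_k\,\dd W^k$ has total variance of order $\Gamma$, but small variance in each direction. Up to small errors, $\|R\|_\ev^2$, $(R,P)_\ev$ and $\|P\|_\ev^2$ therefore obey ordinary differential equations. This leads to the operator
\[
\LL_0=(G\theta^2-2r)\partial_r+(G\theta-2a)\partial_a+(G-2n)\partial_n-\theta\partial_\theta+\frac F2\partial_\theta^2
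\]
on the set $\{r,n\ge0,\ a^2\le rn,\ r+\theta^2>0\}$, with parameters $G$ and $F$.

\begin{lemma}\label{lem:V}
Given $0<c_0<C_0$, there are $\Gamma\ge1$ and a smooth function $V(r,a,n,\theta)$ on this set with the following properties.
\begin{enumerate}
\item[(a)] $V(t^2r,ta,n,t\theta)=V(r,a,n,\theta)+2\log t$ for $t>0$. On $\{r+\theta^2=1\}$, $V$ is bounded above, and its first and second derivatives grow at most polynomially in $n$.
\item[(b)] $\LL_0V\ge1$ whenever $G,n\in[c_0\Gamma,C_0\Gamma]$ and $F\in[c_0,C_0]\cdot(r-2\theta a+\theta^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, constants may depend on $c_0$ and $C_0$ but not on $\Gamma$. Let $n_1=n+1/\Gamma$ and
\[
\bar\theta=\frac a{n_1},\qquad \vartheta=\theta-\bar\theta,\qquad \FF=r-\frac{a^2}{n_1}.
\]
Thus $\FF$ is a regularized squared distance from $R$ to the line through $P$. We have $\FF-\bar\theta^2/\Gamma=r-2\bar\theta a+\bar\theta^2n\ge0$ and $\FF\ge r/(1+\Gamma n)$. A direct computation gives
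\[
\LL_0\FF=-2\Big(\FF-\frac{\bar\theta^2}\Gamma\Big)+G\vartheta^2,\qquad \LL_0\bar\theta=\frac{G\vartheta-2\bar\theta/\Gamma}{n_1},\qquad r-2\theta a+\theta^2n=\FF+n_1\vartheta^2-\frac{\theta^2}\Gamma .
\]
Where $\FF>0$, introduce $z=\vartheta\sqrt{\Gamma/\FF}$ and $\beta=\bar\theta/\sqrt{\Gamma\FF}\in[-1,1]$. Under the assumptions of (b), and for large $\Gamma$,
\begin{gather*}
c_0z^2-2\le\frac{\LL_0\FF}{\FF}\le C_0z^2,\qquad c_0(1-2\beta^2)\le\frac F\FF\le C(1+z^2),\\
\LL_0\vartheta=-k\bar\theta+O(|\vartheta|),\qquad \LL_0z=-k\Gamma\beta+O(1+|z|^3),\qquad \LL_0\beta=O(1+z^2),
\end{gather*}
where $k=1-2/(\Gamma n_1)\in[\frac12,1]$. Among these variables only $\vartheta$ and $z$ diffuse, with variances $F$ and $\Gamma F/\FF$.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We take
\[
V=V_0+\frac{K_1}\Gamma V_1,\qquad V_0=\log\Big(\FF+\frac{\vartheta^2}{K_0}\Big),\qquad V_1=\chi\Big(\frac z{z_1}\Big)\big(\sqrt{1+z^2}-M\beta z\big).
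\]
The function $V_1$ vanishes near $\{\FF=0\}$. Property (a) follows from $\bar\theta^2/\Gamma\le\FF\le r$ and $\FF\ge r/(1+\Gamma n)$.

Since $|\vartheta\bar\theta|\le|z|\FF$, we can fix $K_0\ge1$ so that
\[
\LL_0V_0\ge\frac{\LL_0\FF+(2\vartheta\LL_0\vartheta-F)/K_0}{\FF+\vartheta^2/K_0}\ge\frac{c_0z^2/2-3}{1+z^2/(K_0\Gamma)} .
\]
The right-hand side increases with $z^2$. Let $z_0^2=14/c_0$, and suppose that $z_1\ge z_0$ and $\Gamma\ge z_1^2$. Then $\LL_0V_0$ is at least $-3$ everywhere, at least $2$ for $|z|\ge z_0$, and at least $(c_0z_1^2/2-3)/2$ for $|z|\ge z_1$.

For $|z|\le z_1$ and $M\ge4c_0$,
\[
\frac{\LL_0V_1}\Gamma\ge\frac{c_0(1-2\beta^2)}{2(1+z^2)^{3/2}}-|\beta|+\frac M2\beta^2-\frac{C_{M,z_1}}\Gamma\ge\frac{c_0}{2(1+z^2)^{3/2}}-\frac1M-\frac{C_{M,z_1}}\Gamma .
\]
For $z_1\le|z|\le2z_1$ we have $|\LL_0V_1|/\Gamma\le CMz_1+C_{M,z_1}/\Gamma$.

Now choose $K_1=10(1+z_0^2)^{3/2}/c_0$ and $M=2K_1+4c_0$. Choose $z_1$ so that $(c_0z_1^2/2-3)/2\ge CK_1Mz_1+2$. Finally choose $\Gamma$ so that $K_1C_{M,z_1}/\Gamma\le\frac12$. Then $\LL_0V\ge-3+5-1$ for $|z|\le z_0$, and $\LL_0V\ge2-1$ for $|z|\ge z_0$. On $\{\FF=0\}$ the inequality follows by continuity.
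\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Fix $\Gamma$ and $V$ by Lemma \ref{lem:V}, with the constants of Proposition \ref{prop:red}. Evaluate $V$ at
\[
r=\|R\|_\ev^2+\YY,\qquad a=(R,P)_\ev,\qquad n=\|P\|_\ev^2,\qquad \theta=\theta(\zeta),
\]
so that $\NN=r+\theta^2$. Let $G$ be the point of $[c_0\Gamma,C_0\Gamma]$ closest to $|S_\bullet|_\ev^2$. Let $F$ be the point of $[c_0,C_0]\cdot(r-2\theta a+\theta^2n)$ closest to $|g_\bullet|^2$.

By Proposition \ref{prop:red} and \eqref{eq:slave}, the drifts of $r,a,n,\theta$ differ from the coefficients of $\LL_0$ by at most $\eps\NN$, $\eps\sqrt\NN$, $\eps$ and $\eps\sqrt\NN$ respectively. Likewise $|\QQ\theta-F|\le\eps\NN$. Since $[S_\bullet]_\ev^2\le\eps$, we also have
\[
\QQ r\le\eps\NN^2,\qquad \QQ a\le\eps\NN,\qquad \QQ n\le\eps .
\]
It\^o's formula, Lemma \ref{lem:V}(a) and $n\le\sfb^p$ give $|\LL V-\LL_0V|\le\eps$ and $|\LL_0V|\le\sfb^p$. By Lemma \ref{lem:V}(b), $\LL_0V\ge1$ outside an event whose indicator is small. Therefore
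\[
\LL V\ge1-\eps .
\]
Choose $d$, and then $A_0$, so that this particular $\eps$ satisfies $\Av[\eps]\le\frac12$ for all $A\le A_0$ and all asymptotically symmetric solutions. By Propositions \ref{prop:crude} and \ref{prop:slave} and by \eqref{eq:r}, both $|\LL V|$ and $\QQ V$ are integrable on bounded time intervals. Hence $\liminf_n\E V(T_n)/T_n\ge\frac12$. Since $V\le\log\NN+C$, the theorem follows.
\end{proof}

\section{Invariant measures}\label{sec:inv}
We return to the Eulerian variables and the original time. We use the following result of \cite[Section 3]{CGT}: the time-averaged laws of a solution are tight in $\XX$, and each of their weak limit points as $t\to\infty$ is invariant under $\mathcal P_t$. It is written there for the initial state $(1,0)$. The proof uses only that the initial state has finite energy, and so it applies to any state in $\XX$.

\subsection{Symmetry breaking}

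\begin{proof}[Proof of Theorem \ref{thm:sym}]
Take the noise of Section \ref{sec:setup}, with the parameters of Theorem \ref{thm:grow}.

(i) Suppose that the time averages converge along $t_n\to\infty$ to a measure carried by $\Sym$. The function $\min(1,\|\rho-\tilde\rho\|_0)$ is bounded and continuous, and it vanishes on $\Sym$. So the solution is asymptotically symmetric along $T_n=A^2t_n$. In case (N) we have $\NN\le B^p$. By Proposition \ref{prop:crude} and Jensen's inequality, $\E\log\NN(T)\le O(\log T)$. This contradicts Theorem \ref{thm:grow}.

(ii) A solution in $\Sym$ is asymptotically symmetric along every sequence, so Theorem \ref{thm:grow} applies in case (L). By \eqref{eq:rules}, $\|\xi\|_1\le B^p\|\delta\rho\|_0$. The Lagrangian variation of the velocity is the Eulerian one composed with $X$, plus $\xi u_y/v$. Also $\delta q=\e^{-U}\xi_y-q\,\delta U$ has mean zero, which determines the additive constant in $\delta U$. Hence
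\[
\NN\le B^p\|(\delta\rho,\delta u)\|_{L^2}^2 ,
\]
with the Eulerian perturbation on the right. Since $\E\log B(T)=O(\log T)$ and $T=A^2t$, we obtain \eqref{eq:growth}.
\end{proof}

\subsection{Non-uniqueness at every Mach number}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $A\le A_0$, and take the noise of Theorem \ref{thm:sym}. Starting from $(1,0)\in\Sym$, we obtain an invariant measure carried by the closed invariant set $\Sym$. Starting from $(1,\sin\pi x)\notin\Sym$, we obtain an invariant measure $\mu$ with $\mu(\Sym)<1$.

The measure $\mathcal P_t^*(\mu|_\Sym)$ is carried by $\Sym$, is dominated by $\mu$, and has mass $\mu(\Sym)$. So it equals $\mu|_\Sym$. Consequently the restriction of $\mu$ to $\XX\setminus\Sym$ is a nonzero invariant measure. The space $\XX$ is a Borel subset of $L^2\times L^2$, so the ergodic decomposition theorem applies. It gives one ergodic invariant measure carried by $\Sym$ and another carried by $\XX\setminus\Sym$. The growth estimate is Theorem \ref{thm:sym}(ii).

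For general $A>0$, choose an integer $N$ with $A'=A/N\le A_0$. Let $(\rho,u)$ solve the problem with parameter $A'$ and noise $A'\vs_k$, and extend it to $\TT$ by parity. Then
\[
\rho_N(t,x)=\rho(N^2t,Nx),\qquad u_N(t,x)=Nu(N^2t,Nx)
\]
is a strong solution of \eqref{eq:mass}--\eqref{eq:bc} with parameter $A$, Brownian motions $N^{-1}W^k(N^2t)$, and noise
\[
\sigma_k(x)=NA\,\vs_k(Nx).
\]
This noise has the required regularity, because the $\vs_k$ are square summable in $H^{s-1}(\TT)$. The map $(\rho,u)\mapsto(\rho(N\cdot),Nu(N\cdot))$ is a continuous injection of $\XX$ into itself. By uniqueness of solutions, it intertwines the two semigroups, up to the change of time. So it sends the two ergodic measures to two distinct ergodic invariant measures. It also maps linearized solutions to linearized solutions and multiplies their growth rate by $N^2$. Since $N^2(A')^2=A^2$, estimate \eqref{eq:growth} follows.
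\end{proof}

\end{document}
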